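\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,boxruled,vlined,noend]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Fully Dynamic $k$-Center Clustering by Coupling Two Greedy Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully dynamic $k$-center clustering, points of a metric space arrive and depart one at a
time, and a good clustering must be available after every update. Bateni, Esfandiari,
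Fichtenberger, Henzinger, Jayaram, Mirrokni and Wiese (SODA 2023) showed how to maintain a
$(2+\eps)$-approximation against an oblivious adversary in expected amortized time
$O(\eps^{-1}\log\Delta\,\log n\,(k+\log n))$, where $n$ bounds the number of points and $\Delta$
is the aspect ratio. We give a short, self-contained proof of this theorem, including its
high-probability form, with the better bound $O(\eps^{-1}k\log\Delta)$.

Our algorithm reruns randomized greedy clustering after each update and reuses the old clusters
where it can. The analysis follows the old and the new run side by side. Counting the edges
between two sets in two ways shows that, at every step, the runs disagree in expectation on at
most one point.
\end{abstract}

\section{Introduction}

Among the objectives used to cluster data, $k$-center is one of the oldest. Given a finite set $P$
in a metric space $(\cX,d)$, it asks for at most $k$ centers that minimize the largest distance
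from a point of $P$ to its center. Greedy algorithms come within a factor $2$ of the
optimum~\cite{Gon85,HS86}, and any smaller constant factor is NP-hard to achieve~\cite{HN79}.

In the \emph{fully dynamic} setting, $P$ changes by insertions and deletions of single points.
Chan, Guerquin and Sozio~\cite{CGS18} maintained a $(2+\eps)$-approximation with update time
quadratic in $k$. Bateni et al.~\cite{BEF23} made the dependence on $k$ linear, at the price of
logarithmic factors in $n$, and proved that $\Omega(k)$ time per update is necessary. Both
algorithms assume an \emph{oblivious adversary}, who fixes the input in advance.

The proof in~\cite{BEF23} has two substantial layers. It first charges the work of a lazy data
structure to changes in a random greedy maximal independent set (MIS). It then bounds these
changes by a theorem of Behnezhad, Derakhshan, Hajiaghayi, Stein and Sudan~\cite{BDH19}. Later
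algorithms with update time nearly linear in $k$ either have a larger approximation
factor~\cite{BCF25,GS26} or must know deletion times in advance~\cite{MPPP26}. This leaves a
natural question.

\begin{center}
\emph{Is there a direct reason why a $(2+\eps)$-approximation can be maintained\\
in time linear in $k$?}
\end{center}

\subsection{Our Contributions}

We prove the following strengthening of the main theorem of~\cite{BEF23} (Theorem~1 there). The
only outside results we use are Markov's inequality and the union bound.

\begin{theorem}\label{thm:main}
For $k\ge1$ and $\eps\in(0,1]$, there is a randomized fully dynamic algorithm that maintains a
$(2+\eps)$-approximate $k$-center clustering in an arbitrary metric space. Against an oblivious
adversary, its amortized update time is $O(\frac{k\log\Delta}{\eps})$ in expectation, and
$O(\frac{k\log\Delta}{\eps}\log\delta^{-1})$ with probability at least $1-\delta$, for every
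$\delta\in(0,\frac12)$.

Given a point, the algorithm reports its center in time $O(1)$ and lists its cluster $K$ in time
$O(|K|)$. It needs no advance knowledge of $n$, $\delta$ or the number of updates.
\end{theorem}

The approximation guarantee always holds, and only the running time is random. Amortization is
needed only for the tail bound: the basic version of the algorithm meets the expected bound on
every individual update. Table~\ref{tab:results} gives a comparison. We do not revisit the other
results of~\cite{BEF23}, such as its lower bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lcl}
\toprule
 & Approx.\ ratio & Expected amortized update time\\
\midrule
Chan et al.~\cite{CGS18} & $2+\eps$ & $O(\eps^{-1}\log\Delta\cdot k^2)$\\
Bateni et al.~\cite{BEF23} & $2+\eps$ & $O(\eps^{-1}\log\Delta\cdot(k\log n+\log^2 n))$\\
Theorem~\ref{thm:main} & $2+\eps$ & $O(\eps^{-1}\log\Delta\cdot k)$\\
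\bottomrule
\end{tabular}
\caption{Fully dynamic $k$-center in arbitrary metrics against an oblivious adversary.}
\label{tab:results}
\end{table}

\subsection{Technical Overview}

Fix a radius, call two points adjacent if they are within that radius of each other, and give each
point a random rank. The greedy algorithm takes the unclustered point of smallest rank and makes a
cluster of it and its unclustered neighbors. It suffices to maintain the first $k$ such clusters,
for each of $O(\eps^{-1}\log\Delta)$ radii.

\paragraph{Two runs side by side.}
Run the greedy algorithm simultaneously on the inputs before and after an update. Let $A$ and $B$
be the two sets of unclustered points and let $D=A\triangle B$. At first $|D|=1$. The next center
$w$ is uniform in $A\cup B$. An edge between $x\in D$ and $y\in A\cap B$ adds $y$ to $D$ if $w=x$,
and removes $x$ from $D$ if $w=y$. These events are equally likely, so $\E|D|$ never exceeds $1$.

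If $w\in A\cap B$, the old cluster of $w$ is correct outside $D$, and we repair it in time
$O(1+|D|)$. If $w\in D$, we scan all unclustered points. This takes time $O(|A\cup B|)$ but has
probability only $|D|/|A\cup B|$. So a round takes constant expected time, and there are $O(k)$
rounds.

\paragraph{Comparison to the algorithm of~\cite{BEF23}.}
We maintain essentially the same centers as Bateni et al. We also follow them in using the
reduction of Hochbaum and Shmoys~\cite{HS86} and in obtaining the tail bound by restarts
(Section~\ref{sec:reduction}). The difference lies in Section~\ref{sec:mis}. They let the
assignment of points to centers become out of date, and manage it with a priority queue and
inactive leaders. They then charge its changes, across time, to changes of \emph{eliminators},
where the eliminator of a vertex is the MIS vertex that removes it. Finally, they invoke
\cite[Theorem~3]{BDH19}, by which a vertex update changes $O(\log n)$ eliminators in expectation.
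We keep the exact greedy clustering in linked lists and analyze each update on its own.
Lemma~\ref{lem:coupling} replaces both the charging argument and the cited theorem.

\subsection{Other Related Work}

\paragraph{Random greedy MIS.}
The greedy clustering is the Pivot algorithm of Ailon, Charikar and Newman~\cite{ACN08}, stopped
after $k$ clusters. Censor-Hillel, Haramaty and Karnin~\cite{CHK16} proved that an update changes
the MIS status of at most one vertex in expectation. The dynamic MIS algorithms
of~\cite{BDH19,CZ19} maintain the same random object. The argument closest to
Lemma~\ref{lem:coupling} that we know is due to Dalirrooyfard, Makarychev and
Mitrovi\'c~\cite{DMM24,DMM26}. They count query paths in a single run, using a supermartingale in
which a rare large gain cancels against frequent small losses. We apply a cancellation of this
kind to the difference between two runs.

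\paragraph{Dynamic algorithms.}
An ordered list of clusters followed by a set of unclustered points is the data structure
of~\cite{CGS18}, where a scan of a set is also paid for by the small probability of hitting a
random center in it. Rerunning a static algorithm and redoing only what has changed is known as
change propagation~\cite{ABH04}. When deletion times are known, Moretti, Pellizzoni, Pietracaprina
and Pucci~\cite{MPPP26} achieve ratio $2+\eps$ deterministically, in amortized time
$O(\eps^{-1}k\log\Delta+\log n)$.

\section{Preliminaries}

We use the model of~\cite{BEF23}. The metric and the stream of updates are fixed in advance, and
the stream starts from the empty set. A point is \emph{active} from its insertion until its
deletion, and $n$ is the largest number of points active at once. We are given bounds
$0<r_{\min}\le d(x,y)\le r_{\max}$ for distinct active points $x,y$, and we put
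$\Delta=r_{\max}/r_{\min}$, assuming $\Delta\ge2$. A distance is evaluated in constant time.
Deletions and queries specify a point by a pointer to its record. A clustering assigns each active
point to one of at most $k$ centers, and its cost is the largest distance from a point to its
assigned center. The least possible cost is $\OPT$.

In a graph, $N(v)$ is the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. On insertion, a
vertex $v$ receives an independent uniform \emph{rank} $\pi(v)\in[0,1]$. Ranks are distinct with
probability one, and $\min U$ denotes the vertex of smallest rank in $U$. Drawing or comparing
ranks takes constant time.\footnote{Real numbers are only a convenience. One can draw the bits of
each rank on demand. The number of bits needed to separate the ranks involved in an update has
expectation $O(\log n)$ and is independent of their relative order, and the bound in
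Lemma~\ref{lem:time} depends only on that order. So with words of $\Omega(\log n)$ bits, the
expected time changes by a constant factor.}

\section{From Fully Dynamic $k$-Center to Greedy Clustering}\label{sec:reduction}

This section derives Theorem~\ref{thm:main} from a statement about graphs.

\begin{definition}[Greedy clustering]
A \emph{greedy step} on a nonempty vertex set $U$ produces the pair $(c,K)$ with \emph{center}
$c=\min U$ and \emph{cluster} $K=U\cap N[c]$, and removes $K$ from $U$. The \emph{greedy
clustering} of $V$ is obtained by starting from $U=V$ and taking greedy steps until $k$ steps have
been taken or $U$ is empty. It consists of the sequence of pairs produced and the
\emph{remainder} $R$, which is the final value of $U$.
\end{definition}

If $R=\emptyset$, the centers form an MIS of size at most $k$. Otherwise, the $k$ centers and any
one vertex of $R$ form an independent set of size $k+1$. Thus the greedy clustering solves the
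\emph{$k$-Bounded MIS} problem of~\cite{BEF23}. In Section~\ref{sec:mis} we prove the following.

\begin{theorem}\label{thm:graph}
Let $G$ be a fixed graph with constant-time adjacency queries. Under any fixed stream of vertex
insertions and deletions, the greedy clustering of the active vertices can be maintained in
expected time $O(k)$ for each update. The clusters are stored as lists, and the list and center of
a clustered vertex can be found in time $O(1)$.
\end{theorem}

\paragraph{The reduction.}
Let $r_0=0$ and $r_i=r_{\min}(1+\eps/2)^{i-1}$ for $1\le i\le h$, where
$h=O(\eps^{-1}\log\Delta)$ is the first index with $r_h\ge r_{\max}$. Let $G_i$ be the graph that
joins distinct points at distance at most $r_i$. We apply Theorem~\ref{thm:graph} to each of
$G_0,\dots,G_h$. After every update we record the smallest $i$ whose remainder is empty, and we
answer queries from the clustering of $G_i$. Such an $i$ exists because the active points form a
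clique in $G_h$.

This clustering has cost at most $r_i$, which is optimal if $i=0$. If $i\ge1$, then $G_{i-1}$ has
an independent set of $k+1$ active points. Their pairwise distances are at least
$r_i/(1+\eps/2)$; for $i=1$ this holds because $r_1=r_{\min}$. Two of them share a center in an
optimal clustering, so $\OPT\ge r_i/(2+\eps)$ by the triangle inequality. We have therefore
obtained a $(2+\eps)$-approximation with the required query times, in which each update takes
expected time $O(kh)$.

For the tail bound we use restarts, in a variant of the argument in~\cite[Section~3]{BEF23}.

\begin{proposition}\label{prop:restart}
Let $\cA$ be an always correct dynamic algorithm that, on every fixed stream, spends expected time
at most $\tau$ on each update, where $\tau\ge1$ is known. Then $\cA$ can be modified so that, for
all $M\ge1$ and $\delta\in(0,\frac12)$, the first $M$ updates take time $O(M\tau)$ in expectation
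and $O(M\tau\log\delta^{-1})$ with probability at least $1-\delta$.
\end{proposition}

\begin{proof}
Keep a separate list of the active points. Epoch $j\ge0$ consists of updates
$2^j,\dots,2^{j+1}-1$ and is handled by a series of \emph{attempts}. An attempt starts a copy of
$\cA$ with fresh randomness, inserts the currently active points, and follows the stream to the end
of the epoch. As soon as it has used more than $2^{j+2}\tau$ time, it is aborted and the next
attempt starts.

Conditioned on everything that precedes it, an attempt runs $\cA$ on a fixed stream of fewer than
$2^{j+1}$ updates. By Markov's inequality it is aborted with probability at most $\frac12$. Hence
the number $Z_j$ of attempts in epoch $j$ satisfies $\Pr[Z_j>z]\le2^{-z}$ for integers $z\ge0$, and
$\E Z_j\le2$. With $J=\lfloor\log_2M\rfloor$, the total time is $O(\tau\sum_{j\le J}2^jZ_j)$, whose
expectation is $O(M\tau)$. Now let $z_j=\lceil\log_2\delta^{-1}\rceil+1+J-j$. Since
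$\sum_{j\le J}2^{-z_j}\le\delta$, with probability at least $1-\delta$ we have $Z_j\le z_j$ for all
$j\le J$. In that case the time is $O(\tau\sum_{j\le J}2^jz_j)=O(M\tau\log\delta^{-1})$.
\end{proof}

Applying Proposition~\ref{prop:restart} to the algorithm above, with $\tau$ a suitable constant
multiple of $kh$, gives Theorem~\ref{thm:main}. It remains to prove Theorem~\ref{thm:graph}.

\section{Fully Dynamic Greedy Clustering with Vertex Updates}\label{sec:mis}

Fix one update, and let $V$ and $V'$ be the active sets before and after it. These sets differ in
one vertex. They do not depend on our random choices, so the ranks on $V\cup V'$ are independent
and uniform.

\paragraph{The joint run.}
We interleave the greedy runs on $V$ and $V'$ in order of rank. Start with $A_0=V$ and $B_0=V'$.
In round $t=0,1,\dots$, let
\[
w_t=\min(A_t\cup B_t).
\]
Each of the two sets that contains $w_t$ takes a greedy step, necessarily with center $w_t$. A set
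that does not contain $w_t$ is unchanged. This defines $A_{t+1}$ and $B_{t+1}$.

We stop at the first time $T$ at which $A_T=\emptyset$ or one of the two sets has taken $k$ steps.
Every round contains a step, so $T\le2k$. For $t>T$ put $A_t=A_T$ and $B_t=B_T$. Finally, let
$D_t=A_t\triangle B_t$.

\subsection{The Data Structure}

We store the pairs $(c,K)$ in order in a queue $\cC$. The clusters and the remainder $R$ are
unsorted doubly linked lists. Each vertex points to the header of the list containing it, and the
header of a cluster points to its center. Thus we can move a vertex, or test whether it lies in a
given list, in constant time. A deleted vertex lies in no list, but its rank is kept until the
update is finished.

Algorithm~\ref{alg:update} carries out the joint run. It holds the unprocessed old pairs in a
queue $\cO$. A list $L$ holds the vertices that the old run cannot account for, namely
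$B_t\setminus A_t$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Process the insertion or deletion of $v$}\label{alg:update}
$\cO\gets\cC$, \ $\cC\gets$ empty queue, \ $L\gets$ empty list\;
\leIf{$v$ is inserted}{draw $\pi(v)$ and put $v$ in $L$}{unlink $v$ from its list}
\While{$\cO$ is nonempty and $|\cC|<k$}{
  Let $(c,K)$ be the first pair of $\cO$, and let $w=\min(L\cup\{c\})$.\;
  \uIf{$w\ne c$}{
    \textbf{Open:} move all vertices of $N[w]$ in $L$, in $R$ and in the lists of $\cO$ to a new
    list $K'$, and append $(w,K')$ to $\cC$.\;
  }
  \uElseIf{$c\in K$}{
    \textbf{Keep:} move $L\cap N[c]$ to $K$, and transfer $(c,K)$ from $\cO$ to the end of $\cC$.\;
  }
  \Else{
    \textbf{Drop:} move all vertices of $K$ to $L$, and remove $(c,K)$ from $\cO$.\;
  }
}
Move all vertices in $L$ and in the lists of $\cO$ to $R$, and discard $\cO$.\label{line:merge}\;
Take greedy steps on $R$, appending the pairs to $\cC$, until $|\cC|=k$ or
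$R=\emptyset$.\label{line:finish}\;
\end{algorithm}

\subsection{Correctness of the Algorithm}

\begin{lemma}\label{lem:correct}
Suppose that the greedy clustering of $V$ is stored before the update. Then the while loop makes
exactly $T$ iterations, and after $t$ of them:
\begin{enumerate}
\item[(a)] $\cC$ holds the pairs produced by the steps that $B$ has taken;
\item[(b)] $\cO$ holds the old pairs whose steps $A$ has not yet taken, and each of their lists, as
well as $R$, contains exactly those of its original vertices that lie in $B_t$;
\item[(c)] $L=B_t\setminus A_t$.
\end{enumerate}
The algorithm ends with the greedy clustering of $V'$.
\end{lemma}

\begin{proof}
The three statements hold for $t=0$. Assume that they hold for some $t\le T$. By (a) and (b), the
loop continues exactly when $t<T$. The original contents of $R$ and of the lists in $\cO$
partition $A_t$, so their present contents, together with $L$, partition $B_t$.

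Let $t<T$. By (b), we have $c=\min A_t$ and $K=A_t\cap B_t\cap N[c]$, and neither $R$ nor any later
list of $\cO$ meets $N[c]$. Since $A_t\cup B_t=A_t\cup L$, we have $w=w_t$. There are three cases.
\begin{itemize}
\item \emph{Open.} Here $w\in B_t\setminus A_t$, so only $B$ takes a step. The algorithm extracts
its cluster $B_t\cap N[w]$ from the lists that partition $B_t$.
\item \emph{Keep.} Here $w=c\in A_t\cap B_t$, so both sets take a step. The cluster of $B$ is
$B_t\cap N[c]=K\cup(L\cap N[c])$, and $B\setminus A$ loses exactly $L\cap N[c]$.
\item \emph{Drop.} Here $w=c\in A_t\setminus B_t$, so only $A$ takes a step, and $B\setminus A$
gains exactly $A_t\cap B_t\cap N[c]=K$.
\end{itemize}
In each case (a)--(c) hold for $t+1$. After the loop, Line~\ref{line:merge} makes $R=B_T$, and
Line~\ref{line:finish} completes the greedy run on $V'$.
\end{proof}

\subsection{Update Time Analysis}

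The open and drop rounds are those with $w_t\in D_t$. We allow such a round to scan everything
that is still unclustered, and accordingly define
\[
s_t=\begin{cases}|A_t\cup B_t|&\text{if $t<T$ and $w_t\in D_t$,}\\ 0&\text{otherwise.}\end{cases}
\]
The next lemma is the only probabilistic step in the proof of Theorem~\ref{thm:graph}.

\begin{lemma}\label{lem:coupling}
For every $t\ge0$, we have $\E|D_t|\le1$ and $\E s_t\le1$.
\end{lemma}

\begin{proof}
Condition on the history $H$, consisting of the centers chosen before round $t$. It determines the
sets $A_j,B_j$ for $j\le t$, and whether $t<T$. Since $|D_0|=1$, it suffices to show that
$\E[\,|D_{t+1}|\mid H]\le|D_t|$ and $\E[s_t\mid H]\le|D_t|$. Both are clear if $t\ge T$, so let
$t<T$, and write $U=A_t\cup B_t$ and $I=A_t\cap B_t$.

The history is the event that $w_j$ has the smallest rank in $A_j\cup B_j$ for each $j<t$. Each of
these sets contains $U$, and no such $w_j$ lies in $U$. Permuting the ranks within $U$ therefore
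preserves the event, so $w_t$ is uniform in $U$ given $H$. In particular,
$\E[s_t\mid H]=\frac{|D_t|}{|U|}\cdot|U|=|D_t|$.

If $w_t\in I$, both sets lose $N[w_t]$, so $|D_{t+1}|=|D_t|-|N(w_t)\cap D_t|$. If $w_t\in D_t$, only
vertices of $N(w_t)\cap I$ can enter the symmetric difference, so
$|D_{t+1}|\le|D_t|+|N(w_t)\cap I|$. Hence
\[
\E\bigl[\,|D_{t+1}|\bigm|H\bigr]-|D_t|\;\le\;
\frac1{|U|}\Bigl(\sum_{w\in D_t}|N(w)\cap I|-\sum_{w\in I}|N(w)\cap D_t|\Bigr)\;=\;0,
\]
because both sums count the edges between $D_t$ and $I$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:update} takes time
$O\bigl(k+k|D_{2k}|+\sum_{t<2k}(|D_t|+s_t)\bigr)$.
\end{lemma}

\begin{proof}
In round $t$ we have $L\subseteq D_t$, so a keep round takes time $O(1+|D_t|)$. An open or drop
round visits at most $|B_t|$ vertices and $|\cO|\le|A_t|$ pairs, so it takes time $O(s_t)$. For the
last two lines of the algorithm, note that $D_T=D_{2k}$, and that every open or drop round has
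$s_t\ge|A_T|$.

In Line~\ref{line:merge}, emptying $L$ takes time $O(|D_T|)$. If $\cO$ is nonempty, emptying it
takes time $O(|A_T|)$. But then $\cC$ has $k$ pairs while fewer than $k$ were kept, so there was an
open round, and its $s_t$ covers this cost.

Line~\ref{line:finish} takes at most $k$ steps, each in time $O(|B_T|)=O(|D_T|+|A_T|)$. The terms
$|D_T|$ add up to at most $k|D_T|$. The terms $|A_T|$ matter only if a step is taken and
$A_T\neq\emptyset$. In that case the loop ended because $A$ had taken $k$ steps, so exactly $k$ old
pairs were kept or dropped. The number of steps in Line~\ref{line:finish} is then at most the
number of drop rounds, and these terms add up to at most $\sum_{t<2k}s_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By Lemma~\ref{lem:correct} and induction on the updates, the algorithm always stores the greedy
clustering of the active set. By Lemma~\ref{lem:coupling}, the bound of Lemma~\ref{lem:time} has
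expectation $O(k)$.
\end{proof}

\end{document}
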